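\documentclass[leqno,12pt]{amsart}
\usepackage{a4,amssymb,amsthm}

\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem*{theoremd}{Theorem D}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\rad}{\mathfrak{r}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Ad}{Ad}

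\begin{document}

\title[Nazarov's inequality on stratified groups]
{Nazarov's uncertainty inequality\\ on stratified Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stratified group, uncertainty principle, annihilating pair, index of a Lie algebra}
\subjclass{primary 43A80; secondary 22E27, 42B10}

\begin{abstract}
We prove a quantitative form of the Amrein--Berthier--Benedicks uncertainty principle on an arbitrary stratified Lie group $G$.
If a function is concentrated, up to a relative error $e^{-K}$, on a set $E$, on a set of frequencies $\Sigma$, and on the spectral interval $[0,\lambda]$ of a sub-Laplacian, then
$K\le C(1+|E||\Sigma|)^{1/b}\log(2+\lambda^{Q/2}|E|)$.
Here $Q$ is the homogeneous dimension, and $b$ is half the sum of the dimension and the index of the Lie algebra.
We show that the exponent $1/b$ is optimal on every $G$.
We deduce a quantitative Landau--Pollak--Slepian theorem and an uncertainty principle of Hardy type for rearrangements.
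\end{abstract}

\maketitle

\section{Introduction}

Heisenberg's inequality prevents a function and its Fourier transform from both being concentrated near points.
In the 1970s, Benedicks \cite{Ben} and Amrein and Berthier \cite{AB} found that distances can be dispensed with altogether.
Whenever $E$ and $\Sigma$ are subsets of $\RR^d$ of finite measure, there is a constant $\Gamma$ such that
\begin{equation}\label{AB}
\|f\|_{L^2(\RR^d)}\le \Gamma\bigl(\|f\|_{L^2(\RR^d\setminus E)}+\|\hat f\|_{L^2(\RR^d\setminus\Sigma)}\bigr)
\end{equation}
for all $f\in L^2(\RR^d)$.
Their arguments do not estimate $\Gamma$.
In 1993, Nazarov \cite{Naz} proved that $\Gamma\le Ce^{C|E||\Sigma|}$ when $d=1$; Gaussians show that this is the correct order.
Jaming \cite{Jam} extended the bound to $\RR^d$, and improved it when one of the sets has small mean width.
The order that he expected in general is
\begin{equation}\label{conj}
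\Gamma\le C\exp\bigl(C(|E||\Sigma|)^{1/d}\bigr).
\end{equation}

On stratified Lie groups, the inequalities with power weights are well understood.
See \cite{CRS,Mar} for the $L^2$ theory, and the paper of Ciatti, Cowling and Ricci \cite{CCR} for the $L^p$ theory.
The latter ends by pointing to the Landau--Pollak--Slepian theorem, extended to these groups in \cite{Ric}, as the source of more general inequalities.
The qualitative theorem is also known: Arnal and Ludwig \cite{AL} showed that $f=0$ if the support of $f$ has finite measure and the rank of $\hat f$ is integrable for the Plancherel measure.
Related results for transforms of finite rank are in \cite{NR,GS}.
However, we know of no published estimate like Nazarov's on a nonabelian stratified group, or of any prediction of what should replace $d$ in \eqref{conj}.

In this paper, we find that number.
Let $G$ be a stratified group with Lie algebra $\g$, homogeneous dimension $Q$ and sub-Laplacian $L$.
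The \emph{index} $\ind\g$ is the least codimension of a coadjoint orbit, and we put
\[
b=\tfrac12(\dim\g+\ind\g).
\]
Thus $b=d$ for $\RR^d$, $b=n+1$ for the Heisenberg group of dimension $2n+1$, and $b=\lfloor n^2/4\rfloor$ for the group of unipotent upper triangular $n\times n$ matrices.

The Fourier transform $\hat f(\pi)$ is now an operator.
A \emph{set of frequencies} $\Sigma$ is a measurable field of orthogonal projections $\Sigma_\pi$ on the spaces of the irreducible representations $\pi$.
Its measure is $|\Sigma|=\int\rank\Sigma_\pi\,d\pi$, where $d\pi$ is the Plancherel measure, and $P_\Sigma f$ is the function with transform $\Sigma_\pi\hat f(\pi)$.
We write $P_\lambda$ for the spectral projection of $L$ on $[0,\lambda]$, and $\|\cdot\|$ and $\|\cdot\|_F$ for the norms of $L^2(G)$ and $L^2(F)$.

\begin{theorema}
Suppose that $E\subset G$ and the set of frequencies $\Sigma$ have finite measure, and that $\lambda>0$.
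Then
\[
\|f\|\le\bigl(2+\lambda^{Q/2}|E|\bigr)^{C(1+|E||\Sigma|)^{1/b}}
\bigl(\|f\|_{G\setminus E}+\|f-P_\Sigma f\|+\|f-P_\lambda f\|\bigr)
\]
for all $f\in L^2(G)$, where $C$ depends only on $G$ and $L$.
\end{theorema}

Nothing is assumed about the shape of $E$ or $\Sigma$, or about the step of $G$.
The logarithm of the constant depends on the bandwidth $\lambda$ only logarithmically, and the last term may be traded for a Sobolev norm (Corollary \ref{sobolev}).
Our second result shows that on no stratified group can $1/b$ be replaced by a smaller exponent.

\begin{theoremb}
For every large integer $K$, there exist $E$, $\Sigma$, $\lambda$ and a nonzero function $f\in C_c^\infty(G)$, supported in $E$, such that
\[
|E||\Sigma|\le C(K\log K)^b,\qquad \lambda^{Q/2}|E|\le K^C
\]
and
\[
\|f-P_\Sigma f\|+\|f-P_\lambda f\|\le e^{-K}\|f\|.
\]
\end{theoremb}

Next, we specialize to the concentration problem of Landau, Pollak and Slepian.

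\begin{theoremc}
Suppose that $f=P_\lambda f$ and that $\Lambda=\lambda^{Q/2}|E|$ is finite.
Then
\[
\|f\|_{G\setminus E}\ge(2+\Lambda)^{-C(1+\Lambda)^{1/b}}\|f\|.
\]
If $G$ has step two and the form $\mu([\cdot,\cdot])$ is nondegenerate on $\g_1$ for some $\mu\in\g_2^*$, then $b=Q/2$ and the exponent $1/b$ is optimal.
\end{theoremc}

The last hypothesis holds for all groups of Heisenberg type, and for the free groups of step two with an even number of generators.
Finally, we obtain a relative of Hardy's theorem on Gaussian decay, in which the decay is measured by distribution functions.
Let $N_f(t)$ be the integral, with respect to $d\pi$, of the number of singular values of $\hat f(\pi)$ that exceed $t$.

\begin{theoremd}
Suppose that $f$ is a nonzero Schwartz function, and that $\|f-P_\lambda f\|=O(\exp(-\lambda^\gamma))$ as $\lambda\to\infty$ for some $\gamma>0$.
Then there is $c_f>0$ such that, for all large $K$,
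\[
\bigl|\{x\in G:|f(x)|>e^{-K}\}\bigr|\,N_f(e^{-K})\ge c_f\,(K/\log K)^b.
\]
\end{theoremd}

The proof of Theorem A is a dimension count, as in \cite{AB}, with derivatives in place of translates.
Left-invariant differential operators do not preserve the range of $P_\Sigma$.
They do preserve the row spaces of the operators $\hat f(\pi)$, which have the same dimensions as the column spaces, and this is what makes the count work.
In Section \ref{sec:index}, we use Kirillov's description of the enveloping algebra to produce about $n^b$ derivatives of order $O(n)$ that are quantitatively independent.
This is analogous to Bernstein's lower bound for the growth of modules over the Weyl algebra \cite{Ber}.
In Section \ref{sec:der}, we show that all these derivatives are small off one set of measure at most $2|E|$.
Here derivative bounds are combined with the Remez inequality, an idea that we take from Kovrijkine \cite{Kov}, but Gevrey bounds replace analyticity.
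Theorems A and D and the inequality of Theorem C are proved in Section \ref{sec:unc}, and the optimality statements in Section \ref{sec:opt}.

Our upper and lower bounds differ by logarithmic factors.
In particular, when $G=\RR^d$ we obtain the exponent in \eqref{conj} but not \eqref{conj} itself, since the bandwidth remains in the estimate.

The letters $C$ and $c$ stand for positive constants, which depend only on $G$ and $L$ and need not be the same at each occurrence.

\section{The Fourier transform and the index}\label{sec:index}

Let $\g=\g_1\oplus\dots\oplus\g_s$ be the stratification and $d=\dim\g$.
We identify $G$ with $\g$ by the exponential map, and elements of the complex enveloping algebra $U(\g)$ with left-invariant differential operators.
The sub-Laplacian is $L=-\sum X_j^2$, where the $X_j$ form a basis of $\g_1$.
It is hypoelliptic, and $e^{-L}f=f*p$, where $p\in\cS(G)$ and $p(x^{-1})=p(x)$; see \cite{FS}.

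Choose a basis $Y_1,\dots,Y_d$ of $\g$ by listing bases of $\g_s,\dots,\g_1$ in this order, and let $\n_j$ be the span of $Y_1,\dots,Y_j$.
Then $[\g,\n_j]\subset\n_{j-1}$.
A \emph{word} $Y^I$ is a product of $|I|$ basis elements.
We say that $u\in U(\g)$ has \emph{size} at most $N$ if it is a linear combination of words of length at most $N$, and the absolute values of the coefficients add up to at most $2^N$.

We set $\hat f(\pi)=\int f(x)\pi(x)^*\,dx$, so that
\[
\widehat{f*h}=\hat h\hat f,\qquad \widehat{uf}(\pi)=d\pi(u)\hat f(\pi),\qquad
\|f\|^2=\int\|\hat f(\pi)\|_{HS}^2\,d\pi .
\]
For $f\in L^2(G)$, put $\rk f=\int\rank\hat f(\pi)\,d\pi$.
If $f=P_1f$, then $\rk f\le e^2\|p\|^2$, because the rank of the spectral projection of $d\pi(L)$ on $[0,1]$ is at most $e^2\|\hat p(\pi)\|_{HS}^2$.

For $\ell\in\g^*$, let $\rad_\ell$ be the radical of the form $\ell([\cdot,\cdot])$.
Write $k=\ind\g$ and $d=k+2m$, so that $b=k+m$.
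We need the following facts from the orbit method; see \cite[Sections 3.1, 4.1--4.3 and 4.6]{CG}.

\smallskip
(i) On an invariant Zariski open set of \emph{generic} functionals $\ell$, the set $S=\{j:Y_j\notin\n_{j-1}+\rad_\ell\}$ is constant and has $2m$ elements.
Each generic orbit meets the $k$-dimensional space
\[
V=\{\ell\in\g^*:\ell(Y_j)=0\text{ for all }j\in S\}
\]
in exactly one point, which is a rational function of any point of the orbit.
The Plancherel measure is $c|\Pf(\ell)|\,d\ell$ on $V$, where $\Pf$ is a homogeneous polynomial of degree $m$.

(ii) If $F\in\cS(G)$ has euclidean Fourier transform $\mathcal FF$, and $\theta$ is a bounded invariant Borel function on $\g^*$, then
\[
\int\theta(\pi)\tr\hat F(\pi)\,d\pi=c\int_{\g^*}\theta(\xi)\,\mathcal FF(\xi)\,d\xi .
\]

(iii) For each invariant polynomial $\zeta$ on $\g^*$, there is a central element of $U(\g)$ that acts by the scalar $\zeta(\ell)$ in the representation $\pi_\ell$ associated to $\ell$.

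(iv) Realize $\pi_\ell$ on $L^2(\RR^m)$ by means of a weak Malcev basis passing through a polarization.
Then $d\pi_\ell(U(\g))$ is the algebra of all differential operators on $\RR^m$ with polynomial coefficients.
\smallskip

We make the realizations in (iv) depend rationally on $\ell$.
Let $\p_\ell$ be Vergne's polarization, that is, the sum over $j$ of the radicals of $\ell([\cdot,\cdot])$ on $\n_j$.
It contains $\rad_\ell$ and is unchanged when $\ell$ is multiplied by a nonzero scalar.
By linear algebra, there are a nonempty Zariski open cone $\Omega\subset V$ of generic points and indices $j_1<\dots<j_m$ in $S$ with the following property.
For $\ell\in\Omega$, the algebra $\p_\ell$ has a basis with one vector in $Y_j+\n_{j-1}$ for each $j\notin\{j_1,\dots,j_m\}$, and these vectors are rational in $\ell$, without poles in $\Omega$.
Put $\sigma(y)=\exp(y_1Y_{j_1})\cdots\exp(y_mY_{j_m})$.
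Solving for one coordinate at a time, starting from the last, we may write uniquely
\begin{equation}\label{factor}
\sigma(y)\,x=\exp(Z)\,\sigma(\Psi),\qquad Z\in\p_\ell,\quad \Psi\in\RR^m .
\end{equation}
With $\Phi=\ell(Z)$, the induced representation is
\begin{equation}\label{model}
\pi_\ell(x)v(y)=e^{i\Phi(x,\ell,y)}\,v(\Psi(x,\ell,y)).
\end{equation}
The functions $\Phi$ and $\Psi$ are polynomial in $(x,y)$ and rational in $\ell$, without poles in $\Omega$.
They are homogeneous in $\ell$ of degrees $1$ and $0$ respectively.

We write $w=(w_1,\dots,w_b)$ for the point $(\ell,y)$ of $V\times\RR^m=\RR^b$.

\begin{lemma}\label{weyl}
There are a nonzero invariant polynomial $z$ and elements $D_0,\dots,D_b$ and $D_1',\dots,D_m'$ of $U(\g)$ such that, for all $\ell\in\Omega$,
\[
d\pi_\ell(D_0)=z(\ell),\qquad d\pi_\ell(D_i)=z(\ell)\,w_i,\qquad d\pi_\ell(D_j')=z(\ell)\,\partial_{y_j},
\]
where $1\le i\le b$ and $1\le j\le m$.
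Moreover, $z(\ell)w_1,\dots,z(\ell)w_k$ are restrictions to $V$ of invariant polynomials.
\end{lemma}

\begin{proof}
By (i), every rational function on $V$ extends to an invariant rational function on $\g^*$.
When this is written in lowest terms, $G$ preserves the numerator and the denominator up to scalars.
Since $G$ acts unipotently, both are invariant.

Let $W$ be one of the operators $w_i$ or $\partial_{y_j}$.
By (iv), for each $\ell\in\Omega$ there is $N$ such that $W$ is a linear combination of the operators $d\pi_\ell(Y^I)$ with $|I|\le N$.
As $\Omega$ is not a countable union of proper algebraic subsets, a single $N$ works for a Zariski dense set of $\ell$.
For this $N$, we have a finite linear system with coefficients rational in $\ell$.
Comparing ranks shows that it is solvable over the field of rational functions on $V$.
Write the finitely many solutions, and the coordinates $w_1,\dots,w_k$, as quotients of invariant polynomials with a common denominator $z$, and apply (iii).
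The identities hold for generic $\ell$, and so on all of $\Omega$ by continuity.
\end{proof}

We shall use the Remez inequality of Brudnyi and Ganzburg \cite{BG}.
If $\omega$ is a subset of positive measure of a convex body $U\subset\RR^N$, and $q$ is a polynomial of degree at most $n$, then
\begin{equation}\label{remez}
\sup_U|q|\le\bigl(4N|U|/|\omega|\bigr)^n\sup_\omega|q| .
\end{equation}
(For complex $q$, apply the real case to $\Re(e^{i\theta}q)$.)
Let $[q]$ be the maximum of $|q|$ on the unit ball.
Applying \eqref{remez} to balls of radii $1,2,4,\dots$ and summing, we get
\begin{equation}\label{sublevel}
\int_{\{|q|\le t^n[q]\}}(1+|w|)^{-N-1}\,dw\le C_N\,t
\end{equation}
for all $t>0$ and $n\ge1$, provided that $q\ne0$.

A Borel set $\cB\subset\RR^b$ defines an orthogonal projection $P_\cB$ on $L^2(G)$, which multiplies $\hat h(\pi_\ell)$ on the left by the function $y\mapsto1_\cB(\ell,y)$.
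Let $\nu_h$ be the measure $\cB\mapsto\|P_\cB h\|^2$.

\begin{lemma}\label{small}
Suppose that $0<\eta\le1/2$, that $n\ge1$, and that $q$ is a polynomial on $\RR^b$ of degree at most $n$ with $[q]=1$.
Then
\[
\nu_p\bigl(\{w:|z(\ell)^nq(w)|<\eta^{Cn}\}\bigr)\le\eta .
\]
\end{lemma}

\begin{proof}
Let $0<\rho\le1$.
By (ii) with $F=p*p$, and \eqref{sublevel} applied to $z$ on $\g^*$,
\[
\nu_p(\{|z|\le\rho\})\le C\int_{\{|z(\xi)|\le\rho\}}|\mathcal F(p*p)(\xi)|\,d\xi\le C\rho^c .
\]
The measure $\nu_p$ has density
\[
c\,|\Pf(\ell)|\sup_{\|v\|_2=1}\bigl|(\hat p(\pi_\ell)v)(y)\bigr|^2 .
\]
Fix an integer $M$ with $2M\ge m+b+1$.
If $|z(\ell)|>\rho$ and $\|v\|_2=1$, then the Sobolev inequality in $y$ and Lemma \ref{weyl} give
\begin{align*}
(1+|w|)^M\bigl|(\hat p(\pi_\ell)v)(y)\bigr|
&\le C\sum_{|\alpha|\le M,\ |\beta|\le m}\bigl\|w^\alpha\partial_y^\beta\,\hat p(\pi_\ell)v\bigr\|_{L^2(\RR^m)}\\
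&\le C\rho^{-M-m}\sum_{|\alpha|\le M,\ |\beta|\le m}\|D^\alpha D'^\beta p\|_{L^1(G)},
\end{align*}
where $D^\alpha=D_1^{\alpha_1}\cdots D_b^{\alpha_b}$.
Hence the density is at most $C\rho^{-C}(1+|w|)^{-b-1}$ where $|z|>\rho$.
By \eqref{sublevel},
\[
\nu_p\bigl(\{|z|\le\rho\}\cup\{|q|\le t^n\}\bigr)\le C\rho^c+C\rho^{-C}t .
\]
We choose first $\rho$ and then $t$ to be fixed large powers of $\eta$, so that the right-hand side is at most $\eta$.
Off the set on the left, $|z^nq|>(\rho t)^n$.
\end{proof}

Given $n$ and a polynomial $q(w)=\sum_{|\alpha|\le n}q_\alpha w^\alpha$, define
\[
u_q=\sum_{|\alpha|\le n}q_\alpha\,D_0^{\,n-|\alpha|}D^\alpha .
\]
Then $d\pi_\ell(u_q)$ is multiplication by $z(\ell)^nq(\ell,\cdot)$.
Since $\sum|q_\alpha|\le C^n[q]$, the size of $u_q$ is at most $Cn$ when $[q]=1$.

If $f=P_1f$, then $f=h*p$, where $h=e^Lf\in L^2(G)$.
Hence $f$ is smooth, and for every $u\in U(\g)$, the function $uf=h*up$ lies in $L^2(G)$ and has transform $d\pi(u)\hat f(\pi)$.

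\begin{proposition}\label{lower}
Suppose that $f=P_1f$, $\|f\|=1$, $|E|<\infty$ and $\|f\|_{G\setminus E}\le1/4$.
If $n\ge1$ and $q$ has degree at most $n$, then
\[
\|u_qf\|\ge(2+|E|)^{-Cn}\,[q].
\]
\end{proposition}

\begin{proof}
We may assume that $[q]=1$.
Let $\cB$ be the set in Lemma \ref{small}, with $\eta=(2+|E|)^{-8}$.
The operator $P_\cB P_1=(P_\cB e^{-L})(e^LP_1)$ is convolution on the right with a function of $L^2$ norm at most $e\,\nu_p(\cB)^{1/2}$.
Therefore
\[
\|P_\cB f\|\le\|P_\cB P_1(1_Ef)\|+\tfrac14\le e\,\eta^{1/2}\,\|1_Ef\|_{L^1}+\tfrac14\le e\,\eta^{1/2}|E|^{1/2}+\tfrac14\le\tfrac12 .
\]
So $\nu_f(\RR^b\setminus\cB)\ge3/4$, and
$\|u_qf\|^2=\int|z^nq|^2\,d\nu_f\ge\frac34\,\eta^{2Cn}$.
\end{proof}

\section{Derivatives of band-limited functions}\label{sec:der}

In this section, we show that if a band-limited function is small off a set $E$, then so are its derivatives, off a set at most twice as large.
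Let $I_r$ be the cube $[-r,r]^d$ in the coordinates given by our basis.

\begin{lemma}\label{gevrey}
If $f=P_1f$, then there is a function $H\ge0$ such that $\|H\|\le C\|f\|$ and
\[
\sup_{xI_1}|Y^If|\le(CN^s)^N H(x)
\]
for all $x\in G$ and all words of length $N\ge1$.
\end{lemma}

\begin{proof}
The function $U(\cdot,t)=\cosh(t\sqrt L)f$ is harmonic for the sub-Laplacian $L-\partial_t^2$ of the stratified group $G\times\RR$, and $\|U(\cdot,t)\|\le e^{|t|}\|f\|$.
Let $B(g,r)$ denote the Carnot--Carath\'eodory balls of this group.
By hypoellipticity, the closed graph theorem, translation and dilation, every harmonic function $W$ satisfies
\[
|Y_iW(g)|\le Cr^{-s}\sup_{B(g,r)}|W|\qquad(0<r\le1).
\]
The right-invariant field $\widetilde Y_i$ that agrees with $Y_i$ at the identity preserves harmonicity, and is a combination of $Y_1,\dots,Y_d$ with polynomial coefficients.
Hence
\[
\sup_{B(0,\rho)}|\widetilde Y_iW|\le CN^s\sup_{B(0,\rho+1/N)}|W|\qquad(0<\rho\le1),
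\]
and the same holds with the value at $0$ on the left and $\rho=0$ on the right.
We iterate this $N$ times.
At the identity, $Y^I$ agrees with the product of the corresponding right-invariant fields in the reverse order.
So, after a left translation,
\[
|Y^If(x)|\le(CN^s)^N\sup_{B((x,0),1)}|U| .
\]
By hypoellipticity again, we may take $H(x)$ to be a fixed multiple of the $L^2$ norm of $U$ on a ball of fixed large radius about $(x,0)$.
Fubini's theorem gives $\|H\|\le C\|f\|$.
\end{proof}

\begin{lemma}\label{local}
Let $j\ge1$ be an integer and $0<r\le1$.
Suppose that $h$ is smooth, that $|Y^Ih|\le M$ on $xI_r$ whenever $|I|=2j$, and that $|h|\le a$ on a subset of $xI_r$ of measure at least $|I_r|/4$.
Then
\[
|Y^Ih(x)|\le(Cj)^{Cj}\bigl(r^{-j}a+r^jM\bigr)\qquad(|I|\le j).
\]
\end{lemma}

\begin{proof}
Let $q$ be the Taylor polynomial of $X\mapsto h(x\exp X)$ at $0$ of degree less than $2j$.
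The derivative of order $2j$ of $t\mapsto h(x\exp tX)$ is $(X^{2j}h)(x\exp tX)$, so the remainder is at most $(dr)^{2j}M$ on $I_r$.
By \eqref{remez},
\[
\sup_{I_r}|q|\le C^j\bigl(a+(dr)^{2j}M\bigr).
\]
If $|I|\le j$, then $Y^Ih(x)=Y^Iq(0)$.
The fields $Y_i$ have polynomial coefficients, so all the polynomials that occur in computing $Y^Iq$ have degree at most $Cj$.
By Markov's inequality, each field multiplies the maximum on $I_r$ by at most $Cj^2/r$, and the lemma follows.
\end{proof}

\begin{proposition}\label{upper}
Suppose that $f=P_1f$, $\|f\|=1$ and $\|f\|_{G\setminus E}\le\epsilon$, where $0<\epsilon\le1$.
For each integer $j\ge1$, there is a set $E'$ such that $|E'|\le2|E|$ and
\[
\|uf\|_{G\setminus E'}\le(Cj)^{Cj}\,\epsilon^{1/2}
\]
for all $u\in U(\g)$ of size at most $j$.
\end{proposition}

\begin{proof}
Put $r=\epsilon^{1/(2j)}$, and define
\[
E'=\bigl\{x:|E\cap xI_r|\ge\tfrac12|I_r|\bigr\},\qquad
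a(x)=2\,|I_r|^{-1/2}\,\|f\|_{xI_r\setminus E}.
\]
Since $G$ is unimodular, Fubini's theorem shows that $|E'|\le2|E|$ and $\|a\|\le2\epsilon$.
If $x\notin E'$, then $|f|\le a(x)$ on at least a quarter of $xI_r$, by Chebyshev's inequality.
By Lemmas \ref{gevrey} and \ref{local},
\[
|uf(x)|\le(Cj)^{Cj}\bigl(\epsilon^{-1/2}a(x)+\epsilon^{1/2}H(x)\bigr)\qquad(x\notin E').
\]
We conclude by taking $L^2$ norms.
\end{proof}

\section{Uncertainty inequalities}\label{sec:unc}

We begin with a bound on the number of derivatives of a function that can be concentrated on one set.

\begin{lemma}\label{trace}
Suppose that $f=P_1f$, and that $W$ is a finite-dimensional subspace of $U(\g)f$ such that $\|h\|_{G\setminus E'}\le\frac12\|h\|$ for all $h\in W$.
Then
\[
\dim W\le\tfrac43\,|E'|\rk f .
\]
\end{lemma}

\begin{proof}
Let $\hat\kappa(\pi)$ be the orthogonal projection on the orthogonal complement of the kernel of $\hat f(\pi)$.
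It has the same rank as $\hat f(\pi)$, so this defines $\kappa\in L^2(G)$, with $\|\kappa\|^2=\rk f$.
If $h=uf$, then $\hat h\hat\kappa=d\pi(u)\hat f\hat\kappa=\hat h$, that is, $\kappa*h=h$.
The operator $h\mapsto1_{E'}(\kappa*h)$ has integral kernel $1_{E'}(x)\kappa(xy^{-1})$, so the square of its Hilbert--Schmidt norm is $|E'|\rk f$.
Each element of an orthonormal basis of $W$ contributes at least $3/4$ to this number.
\end{proof}

\begin{theorem}\label{core}
Suppose that $f=P_\lambda f$ and $|E|<\infty$.
Then
\[
\|f\|\le\bigl(2+\lambda^{Q/2}|E|\bigr)^{C(1+|E|\rk f)^{1/b}}\,\|f\|_{G\setminus E}.
\]
\end{theorem}

\begin{proof}
Composing $f$ with the dilation by $t$ multiplies $\lambda$ by $t^2$ and $\rk f$ by $t^Q$, and replaces $E$ by a set of measure $t^{-Q}|E|$.
So we may assume that $\lambda=1$ and $\|f\|=1$.
It suffices to bound from below any $\epsilon\in(0,1/4]$ such that $\|f\|_{G\setminus E}\le\epsilon$.

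Let $n$ be the least positive integer such that $\binom{n+b}{b}>3|E|\rk f$.
Then
\[
n\le C(1+|E|\rk f)^{1/b}\le C(2+|E|),
\]
since $\rk f\le C$.
Let $W$ be the space of the functions $u_qf$, where $q$ has degree at most $n$.
By Proposition \ref{lower}, $\dim W=\binom{n+b}{b}$.

Apply Proposition \ref{upper} with an integer $j\le Cn$ that bounds the size of $u_q$ whenever $[q]=1$.
The resulting set $E'$ does not depend on $q$, and $\dim W>\frac43|E'|\rk f$.
By Lemma \ref{trace}, there is $q$ such that $[q]=1$ and $\|u_qf\|_{G\setminus E'}>\frac12\|u_qf\|$.
Propositions \ref{lower} and \ref{upper} now give
\[
\tfrac12(2+|E|)^{-Cn}\le(Cn)^{Cn}\epsilon^{1/2}.
\]
As $n\le C(2+|E|)$, it follows that $\epsilon\ge(2+|E|)^{-Cn}$.
\end{proof}

If $f=P_\lambda f$, then $\rk f\le C\lambda^{Q/2}$, by dilation.
Thus Theorem \ref{core} contains the inequality of Theorem C.

\begin{proof}[Proof of Theorem A]
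Put $h=P_\lambda P_\Sigma f$.
Then $h=P_\lambda h$, $\rk h\le|\Sigma|$, and
\[
\|f-h\|\le\|f-P_\lambda f\|+\|f-P_\Sigma f\| .
\]
If $\Gamma$ is the constant that Theorem \ref{core} gives for $h$, then
\[
\|f\|\le\|f-h\|+\Gamma\|h\|_{G\setminus E}\le(1+\Gamma)\bigl(\|f-h\|+\|f\|_{G\setminus E}\bigr).\qedhere
\]
\end{proof}

We may remove the bandwidth from Theorem A by optimizing in $\lambda$.

\begin{corollary}\label{sobolev}
If $N\ge C(1+|E||\Sigma|)^{1/b}$, then
\[
\|f\|^2\le(2+|E|)^{CN}\bigl(\|f\|_{G\setminus E}+\|f-P_\Sigma f\|\bigr)\,\|(1+L)^Nf\|
\]
for all $f$ in the domain of $L^N$.
\end{corollary}

\begin{proof}
Let $\epsilon$ be the sum in parentheses and $M=\|(1+L)^Nf\|$.
If the constant in the hypothesis is large enough, Theorem A gives
\[
\|f\|\le(2+|E|)^N\lambda^{N/2}\bigl(\epsilon+\lambda^{-N}M\bigr)\qquad(\lambda\ge1).
\]
If $0<\epsilon\le M$, take $\lambda^N=M/\epsilon$, and if $\epsilon=0$, let $\lambda\to\infty$.
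If $\epsilon>M$, use $\|f\|\le M$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Here the constants may depend on $f$.
Let $E=\{|f|>e^{-K}\}$, and let $\Sigma_\pi$ be the spectral projection of $|\hat f(\pi)^*|$ on $(e^{-K},\infty)$.
Then $|\Sigma|=N_f(e^{-K})$, and
\[
\|f\|_{G\setminus E}^2\le e^{-K}\|f\|_{L^1},\qquad
\|f-P_\Sigma f\|^2\le e^{-K}\int\tr|\hat f(\pi)|\,d\pi .
\]
The last integral is finite.
Indeed, $f$ is the convolution of $(1+L)^Qf$ and the kernel of $(1+L)^{-Q}$, and both lie in $L^2(G)$.
Since $|\Sigma|\ge c$ for large $K$, the conclusion holds if $|E|\ge K^b$.
Otherwise, Theorem A with $\lambda=K^{1/\gamma}$ gives $K\le C(1+|E||\Sigma|)^{1/b}\log K$ for large $K$, as required.
\end{proof}

\section{Optimality of the exponent}\label{sec:opt}

To prove Theorem B, we superpose matrix coefficients of Gaussians at a high frequency.
We show that the result is very small on an annulus about the identity, and cut it off there.
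The properties that we need of its Fourier transform can be tested by differential operators, so they survive the truncation.

Fix $\ell_0\in\Omega$ at which neither $z$ nor the part of $z|_V$ of highest degree vanishes.
In this section, $w=(\ell-\ell_0,y)$, and $|x|$ is the euclidean norm of $x\in\g$.
For a large integer $K$, put
\[
T=C_0K\log K,\qquad R=T^3,\qquad\delta=T^{-1},
\]
so that $R\delta^2=T$ and $R\delta^3=1$.
The constant $C_0$ will be chosen below; the other constants do not depend on it, once $K$ is large enough.
Let $v(y)=e^{-R|y|^2/2}$, and define
\[
F(x)=\int_{|\ell-\ell_0|\le\delta}e^{-R|\ell-\ell_0|^2/2}\,\langle\pi_{R\ell}(x)v,v\rangle\,d\ell .
\]
Applying $u\in U(\g)$ to $F$ replaces the first $v$ by $d\pi_{R\ell}(u)v$.
By \eqref{model}, $d\pi_{R\ell}(Y_i)$ is a first order operator whose coefficients are polynomials in $y$, of bounded degree and with coefficients $O(R)$.
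Hence
\begin{equation}\label{crude}
\sup_G|Y^IF|\le T^{CN}\qquad(|I|\le N,\ 1\le N\le T).
\end{equation}
Also $cR^{-b/2}\le F(0)\le1$.

\begin{lemma}\label{annulus}
If $\delta\le|x|\le5\delta$, then $|F(x)|\le Ce^{-cT}$.
\end{lemma}

\begin{proof}
By \eqref{model} and the homogeneity of $\Phi$ and $\Psi$, we obtain $F(x)$ by integrating $e^{R\Theta}$ with respect to $w$, where
\[
\Theta=i\Phi-\tfrac12\,w\cdot w-\tfrac12\,\Psi\cdot\Psi .
\]
The region where $|w|\ge\delta$ contributes at most $Ce^{-T/4}$.
The functions $\Phi$ and $\Psi$ are holomorphic in $w$ near $0$, and $\Phi=0$ and $\Psi=y$ when $x=0$.
Thus there are real linear maps $A:\g\to\RR^m$ and $B:\g\to\RR^b$ such that, when $x$ and the complex vector $w$ are $O(\delta)$,
\[
\Psi=y+Ax+O(\delta^2),\qquad\Phi=\Phi|_{w=0}+Bx\cdot w+O(\delta^3).
\]

We claim that $|AX|+|BX|\ge c|X|$ for all $X\in\g$.
Put $x=\exp tX$ in \eqref{factor} and differentiate at $t=0$.
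This gives
\[
\Ad(\sigma(y))X=\dot Z+\sum_i\dot\Psi_i\,\bigl(Y_{j_i}+O(|y|)\bigr),\qquad\dot Z\in\p_\ell .
\]
Suppose that $AX=0$.
Then $X\in\p_{\ell_0}$ and $\dot\Psi=O(|w|)$.
Since $\ell(Y_{j_i})=0$, it follows that $\dot\Phi=\ell(\Ad(\sigma(y))X)+O(|w|^2)$, and so
\[
BX\cdot w=(\ell-\ell_0)(X)+\sum_iy_i\,\ell_0([Y_{j_i},X]).
\]
Suppose also that $BX=0$.
Then $X$ is orthogonal, for the form $\ell_0([\cdot,\cdot])$, to the $Y_{j_i}$ as well as to $\p_{\ell_0}$, so $X\in\rad_{\ell_0}$.
Further, $V$ annihilates $X$, so $X$ lies in the span of the $Y_j$ with $j\in S$.
By the definition of $S$, these two conditions force $X=0$, and the claim is proved.

Take a fixed smooth function $\kappa$ on $\RR^b$ with values in $[0,1]$, which has compact support in the open unit ball and equals $1$ where $|w|\le1/2$.
By Stokes' theorem, we may deform the ball $\{|w|\le\delta\}$ by the map
\[
w\mapsto w+\tfrac i2\,\kappa(w/\delta)\,Bx,
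\]
whose Jacobian is bounded.
On the new contour,
\[
\Re\Theta\le-\tfrac14\kappa(w/\delta)|Bx|^2-\tfrac12|w|^2-\tfrac12|y+Ax|^2+O(\delta^3).
\]
Apart from the error term, this is at most $-\delta^2/8$ if $|w|\ge\delta/2$, and at most $-\frac14(|Ax|^2+|Bx|^2)$ otherwise.
Hence $R\Re\Theta\le-cT+C$ everywhere on the contour.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\zeta_1,\zeta_2,\dots$ be the finitely many homogeneous components of $z$ and of the $k$ other invariant polynomials in the last sentence of Lemma \ref{weyl}.
They are all invariant.
As $z(\ell_0)\ne0$, there is $C$ such that, for all $\ell\in V$ and all small $\eta$,
\begin{equation}\label{box}
\max_i|\zeta_i(\ell)-\zeta_i(\ell_0)|\le\eta\quad\Longrightarrow\quad|\ell-\ell_0|\le C\eta .
\end{equation}
By (iii) and homogeneity, there are central elements $Z_i$, of size bounded independently of $R$, such that
\[
d\pi_{R\ell}(Z_i)=\zeta_i(\ell)-\zeta_i(\ell_0).
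\]
By Lemma \ref{weyl}, the elements $W_j=D_{k+j}+R^{-1}D_j'$, where $1\le j\le m$, satisfy
\[
d\pi_{R\ell}(W_j)=z(R\ell)\,a_j,\qquad a_j=y_j+R^{-1}\partial_{y_j}.
\]
Since $a_jv=0$, we have
\begin{equation}\label{relations}
W_jF=0\qquad\text{and}\qquad|Z_i^KF|\le(C\delta)^K .
\end{equation}
Choose an integer $C_1$ such that $L^K$, the $Z_i^K$ and the $W_j$ all have size at most $N=C_1K$.

We now truncate $F$.
Let $c$ be the constant in Lemma \ref{annulus}, and put
\[
r=e^{-cT/(2N)}=K^{-cC_0/(2C_1)} .
\]
If $C_0$ is large, then $r\le K^{-2}$.
In this case, if $K$ is large and $2\delta\le|x|\le4\delta$, then $xI_r$ lies in the annulus of Lemma \ref{annulus}.
By \eqref{crude} and Lemma \ref{local},
\[
|Y^IF(x)|\le T^{CN}e^{-cT/2}\qquad(|I|\le N,\ 2\delta\le|x|\le4\delta).
\]
Let $E=\{|x|\le4\delta\}$.
By \cite[Theorem 1.4.2]{Hor}, there is a smooth function $\chi$ with values in $[0,1]$, supported in $E$ and equal to $1$ where $|x|\le2\delta$, whose euclidean derivatives satisfy $|\partial^\alpha\chi|\le(CN/\delta)^{|\alpha|}$ for $|\alpha|\le N$.
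Then $|Y^I\chi|\le T^{CN}$ for $|I|\le N$.
Put $f=\chi F$.
By Leibniz' rule, if $u$ has size at most $N$, then
\begin{equation}\label{commute}
\|uf-\chi\,uF\|\le T^{CN}e^{-cT/2}\le T^{-2K}.
\end{equation}
The last inequality holds for large $K$ when $C_0$ is large enough, because $\log T\le2\log K$; we now fix $C_0$.
The lower bound for $F(0)$ and the case $N=1$ of \eqref{crude} show that $\|f\|\ge T^{-C}$.

By \eqref{crude} and \eqref{commute}, $\|L^Kf\|\le T^{CK}$.
Hence $\|f-P_\lambda f\|\le T^{-K}$, where $\lambda$ is a fixed power of $T$, and then $\lambda^{Q/2}|E|\le K^C$.

By \eqref{relations} and \eqref{commute}, $\|Z_i^Kf\|\le(C\delta)^K$.
Using \eqref{box} and Chebyshev's inequality, we find a constant $C_2$ such that the part of $f$ carried by the representations $\pi_{R\ell}$ with $|\ell-\ell_0|>C_2\delta$ has norm at most $Ce^{-2K}$.
Let $\Sigma_\pi$ be the projection on the line spanned by $v$ if $\pi=\pi_{R\ell}$ and $|\ell-\ell_0|\le C_2\delta$, and let $\Sigma_\pi=0$ otherwise.
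The harmonic oscillator $\sum a_j^*a_j$ has kernel spanned by $v$, and the rest of its spectrum lies in $[2/R,\infty)$.
Moreover, $|z(R\ell)|\ge c$ when $|\ell-\ell_0|\le C_2\delta$ and $K$ is large, by the choice of $\ell_0$.
Therefore, by \eqref{relations} and \eqref{commute} again,
\[
\|f-P_\Sigma f\|\le Ce^{-2K}+CR^{1/2}\sum_j\|W_jf\|\le Ce^{-2K}.
\]
Since $\|f\|\ge T^{-C}$, the two errors add up to at most $e^{-K}\|f\|$ when $K$ is large.

Finally, $|E|\le C\delta^d$, and $|\Sigma|\le CR^m(R\delta)^k$ by (i).
As $d+k=2b$ and $m+k=b$,
\[
|E||\Sigma|\le C(R\delta^2)^b=CT^b .\qedhere
\]
\end{proof}

It remains to treat the groups of step two in Theorem C, where a simpler example is available.

\begin{proof}[End of the proof of Theorem C]
The radical of a generic functional is $\g_2$, so $b=\frac12\dim\g_1+\dim\g_2=Q/2$.
Write points of $G$ as $(x,t)\in\g_1\times\g_2$, and give $\g_1$ the inner product for which the $X_j$ are orthonormal.
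Define $J_\mu$ by $\langle J_\mu x,x'\rangle=\mu([x,x'])$, and fix $\mu_0$ such that $J_{\mu_0}$ is invertible.
On functions of the form $e^{i\mu(t)}\psi(x)$, the sub-Laplacian acts as
\[
-\Delta-i\langle J_\mu x,\nabla\rangle+\tfrac14|J_\mu x|^2 .
\]
The function $\psi_\mu(x)=\exp(-\frac14\langle|J_\mu|x,x\rangle)$ is an eigenfunction, with eigenvalue $\frac12\tr|J_\mu|$.
Since $|J_\mu|=(-J_\mu^2)^{1/2}$, it extends holomorphically in $\mu$ to a complex neighbourhood of $\mu_0$, where $|\psi_\mu(x)|\le e^{-c|x|^2}$.

Let $\phi$ be a cutoff function supported in a fixed small ball about $\mu_0$, equal to $1$ on the ball of half the radius, and satisfying $|\partial^\alpha\phi|\le(CK)^{|\alpha|}$ for $|\alpha|\le K$.
Put
\[
f(x,t)=\int\phi(\mu)\,\psi_\mu(x)\,e^{i\mu(t)}\,d\mu .
\]
Then $f=P_\lambda f$ for some $\lambda$ independent of $K$, and $\|f\|\ge c$.
By Plancherel's theorem in $t$ and Cauchy's estimates,
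\[
\|e^{c|x|^2/2}f\|\le C\qquad\text{and}\qquad\|t_j^Kf\|\le(CK)^K
\]
for each coordinate $t_j$.
Hence $\|f\|_{G\setminus E}\le e^{-K}\|f\|$, where $E=\{|x|\le CK^{1/2},\ |t|\le CK\}$.
As $|E|\le CK^{Q/2}=CK^b$, no smaller exponent is possible.
\end{proof}

\begin{remark}
The sets $\Sigma$ in Theorem B are not spectral intervals of $L$.
Thus, while $1/b$ is the best exponent in Theorem A on every stratified group, we do not claim this for Theorem C outside the class of groups described there.
We also leave open whether the factor $2+\lambda^{Q/2}|E|$ in Theorem A may be replaced by a constant.
A positive answer would contain \eqref{conj}.
\end{remark}

\end{document}
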